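\documentclass[leqno,10pt,a4paper]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Def}{\mathcal{D}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\arcsn}{arcsn}

\begin{document}

\title{A short proof of the sharp gradient estimate in positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Manea's sharp gradient estimate, with its rigidity statement, for Green's function on a closed manifold with positive Ricci curvature.
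It consists of one substitution in the Bochner formula, adapted from work of X.~Wang on the Yamabe equation, followed by the strong maximum principle and Obata's theorem.
It uses no comparison theorem for the distance function and no parametrix expansion.
The associated monotonicity formula follows in a few more lines.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We simplify the proof of the main theorem of \cite{Manea}, in which Manea carried Colding's sharp gradient estimate \cite{Colding} over from non-negative to positive Ricci curvature.
Throughout, manifolds are connected, $\Delta = \Div \nabla$, and
\[
L := -\Delta + \frac{n(n-2)k}{4}, \qquad k > 0.
\]
Green's function for $L$ with singularity at $p$ is the unique distribution with $LG = (n-2)\omega_{n-1}\delta_p$, where $\omega_{n-1}$ is the area of the unit sphere in $\mathbb{R}^n$.
We write $\sn_k(t) := \sin(t\sqrt{k})/\sqrt{k}$, $\cs_k := \sn_k'$ and $\arcsn_k(t) := \arcsin(t\sqrt{k})/\sqrt{k}$, and $\Sph^n_k$ is the round sphere of curvature $k$.

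\begin{theorem}[{\cite[Theorem 1.1]{Manea}}]\label{th:main}
Suppose that $(M^n,g)$ is closed, $n \geq 3$, and $\ric \geq (n-1)kg$ with $k>0$.
If $G$ is Green's function for $L$ with singularity at $p \in M$, then $b := 2\arcsn_k(G^{1/(2-n)}/2)$ is well-defined on $M \setminus \{p\}$ and satisfies
\begin{equation}\label{eq:main}
4\|\nabla \sn_k(b/2)\|^2 + k\sn_k^2(b/2) \leq 1.
\end{equation}
There is a point of equality if and only if $(M,g)$ is isometric to $\Sph^n_k$, and then equality holds everywhere.
\end{theorem}

Let us recall what is known.
Following Colding, the proof in \cite{Manea} shows that the left-hand side of \eqref{eq:main}, multiplied by $G$, is a subsolution for $L$; a variant with a drift Laplacian is indicated in \cite[Remark 3.7]{Manea}.
The computation is reorganized for $n=3$ in \cite[Proposition 2.1]{ManeaPSC}.
Gursky and Malchiodi \cite[Proposition 3.3]{GM} have a proof for Einstein four-manifolds.
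Y.-Z.~Wang \cite{YZWang} extends the theorem to a $p$-Laplace equation, using a Bochner identity, Laplacian comparison, the strong maximum principle and Cheng's maximal diameter theorem.
Weighted manifolds are studied in \cite{WangWu} and almost rigidity in \cite{KimPark}, and \cite{MR} gives a Hessian refinement for positively curved Einstein manifolds.

To explain our proof, put $f := G^{2/(2-n)}/2$ and let $P$ be the left-hand side of \eqref{eq:main}.
The definition of $P$ and the equation $LG=0$ read, respectively,
\begin{equation}\label{eq:system}
fP = \frac12\left(\|\nabla f\|^2 + kf^2\right), \qquad nP = \Delta f + nkf.
\end{equation}
For \emph{any} function $f$, the Bochner formula expresses the Laplacian of the first right-hand side through the second one, up to the non-negative term
\begin{equation}\label{eq:defect}
\Def(f) := \left\|\hess f - \frac{\Delta f}{n}g\right\|^2 + \ric(\nabla f,\nabla f) - (n-1)k\|\nabla f\|^2.
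\end{equation}
So $P$ never has to be expanded: inserting \eqref{eq:system} gives at once
\begin{equation}\label{eq:key}
f\Delta P - (n-2)\langle \nabla f,\nabla P\rangle = \Def(f) \geq 0.
\end{equation}
As $P \to 1$ at $p$, either $P<1$ everywhere or $P \equiv 1$.
In the second case, \eqref{eq:system} says that $1-kf$ is an eigenfunction with eigenvalue $nk$, which happens only on the sphere.

The strategy of combining the Bochner formula with the maximum principle is that of \cite{Colding,Manea}, and \eqref{eq:key} is equivalent to \cite[Proposition 3.6]{Manea}.
The second equation of \eqref{eq:system} is also known (cf.~\cite[Lemma 3.1]{Manea} and \cite[Section 2]{MR}).
The idea of inserting such a pair of equations in the Bochner formula is taken from X.~Wang \cite[Section 2]{XWang}, who used it to classify smooth solutions of the Yamabe equation (see also \cite{CFP}).
There, the nonlinearity only adds a constant to the first equation of \eqref{eq:system}, and the Laplacian removes that constant; this is why his computation also applies to Green's function.

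What we contribute is the resulting proof of Theorem \ref{th:main}, which is simpler than the proofs known to us in three ways.
First, the term-by-term computations of \cite[Proposition 3.2, Corollary 3.3, Theorem 3.4]{Manea} are replaced by the single display \eqref{eq:bochner}.
Second, both \cite{Manea} and \cite{YZWang} begin by comparing $G$ with the spherical Green's function, which requires Laplacian comparison across the cut locus.
We omit this step, and the existence of $b$ becomes a consequence of the estimate.
Third, one explicit barrier at $p$ replaces the iterated parametrix of \cite[Appendix A]{Manea}.

Apart from the Bochner formula and basic linear elliptic theory (solvability, interior regularity and Schauder estimates), we quote two classical results.

\emph{The strong maximum principle} \cite[Theorem 3.5]{GT}.
Let $X$ be a smooth vector field and $c \geq 0$ a constant.
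A $C^2$ function on a connected manifold which satisfies $\Delta u + \langle X,\nabla u\rangle - cu \geq 0$ and attains a non-negative maximum is constant.

\emph{Obata's theorem} \cite{Obata} (see also \cite[Chapter III]{Chavel}).
If $(M^n,g)$ is closed, $\ric \geq (n-1)kg$ with $k>0$, and $\Delta h = -nkh$ for some smooth $h \not\equiv 0$, then $(M,g)$ is isometric to $\Sph^n_k$.

The identity \eqref{eq:key} also gives a quick proof of the second theorem of \cite{Manea}.
Set $b(p) := 0$ and, for $0<r<\max b$, consider Manea's functional
\begin{equation}\label{eq:A}
A(r) := (2\sn_k(r/2))^{1-n}\cs_k(r/2)\int_{b=r} P\|\nabla b\| + \frac{nk}{4}\int_{b\leq r} PG.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{Manea}}]\label{th:mono}
In the setting of Theorem \ref{th:main}, for almost every $r \in (0,\max b)$,
\[
\frac{(2\sn_k(r/2))^{3-n}}{\cs_k(r/2)}\,A'(r) = -8\int_{b\geq r}(2\sn_k(b/2))^{2-2n}\,\Def\left(\sn_k^2(b/2)\right).
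\]
\end{theorem}

\textbf{Organization of the paper.}
Section \ref{sec:green} derives \eqref{eq:system} and treats the sphere.
Theorem \ref{th:main} is proved in Section \ref{sec:estimate}, and Theorem \ref{th:mono} in Section \ref{sec:mono}.
Appendix \ref{app:pole} proves the standard asymptotics of $G$ at $p$, so that no result of \cite{Manea} is used.

\section{Green's function in general and on the model space}\label{sec:green}

From now on, $(M,g)$, $p$ and $G$ are as in Theorem \ref{th:main}, and $d := \dist(p,\cdot)$.
The following well-known facts are proved in Appendix \ref{app:pole}.

\begin{lemma}\label{lem:pole}
The function $G$ is smooth and positive on $M\setminus\{p\}$.
Moreover, $d^{n-2}G \to 1$ and $d^{n-1}\|\nabla G\| \to n-2$ at $p$.
\end{lemma}

Since we do not yet know that $b$ is well-defined, we define on $M\setminus\{p\}$
\begin{equation}\label{eq:defs}
s := G^{\frac{1}{2-n}}, \qquad f := \frac{s^2}{2}, \qquad P := \frac{\|\nabla f\|^2+kf^2}{2f} = \|\nabla s\|^2 + \frac{k}{4}s^2.
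\end{equation}
By Lemma \ref{lem:pole} and the relation $\|\nabla s\| = s^{n-1}\|\nabla G\|/(n-2)$, we have
\begin{equation}\label{eq:limits}
s \to 0, \qquad \|\nabla s\| \to 1, \qquad P \to 1 \qquad \text{at } p.
\end{equation}
For every positive smooth function $u$, the chain rule gives
\begin{equation}\label{eq:chain}
L\left((2u)^{1-\frac n2}\right) = (n-2)(2u)^{-\frac n2}\left(\Delta u + nku - n\,\frac{\|\nabla u\|^2+ku^2}{2u}\right).
\end{equation}
For $u=f$, the left-hand side is $LG=0$.
Hence both equations of \eqref{eq:system} hold on $M\setminus\{p\}$.

The same formula settles the case of the model space.

\begin{lemma}\label{lem:model}
On $\Sph^n_k$, we have $f = (1-\cs_k(d))/k$ and $P \equiv 1$.
\end{lemma}

\begin{proof}
The function $\cs_k(d)$ is a first spherical harmonic, so $u := (1-\cs_k(d))/k$ is smooth and satisfies $\Delta u + nku = n$ and $\|\nabla u\|^2+ku^2 = 2u$.
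By \eqref{eq:chain}, $G_0 := (2u)^{1-n/2}$ solves $LG_0=0$ away from $p$, and $G/G_0 \to 1$ at $p$ by Lemma \ref{lem:pole}.
For $t<1$, the function $G-tG_0$ tends to $+\infty$ at $p$, so it attains its minimum elsewhere, and this minimum is non-negative because $L(G-tG_0)=0$.
Letting $t \uparrow 1$ gives $G \geq G_0$, and the reverse inequality follows in the same way.
Thus $f=u$ and $P \equiv 1$.
\end{proof}

\section{The gradient estimate and its rigidity}\label{sec:estimate}

We first prove \eqref{eq:key}, following the computation in \cite[Section 2]{XWang}.

\begin{proposition}\label{prop:key}
On $M\setminus\{p\}$, we have $f\Delta P - (n-2)\langle\nabla f,\nabla P\rangle = \Def(f) \geq 0$.
\end{proposition}

\begin{proof}
In the notation \eqref{eq:defect}, the Bochner formula is
\[
\frac12\Delta\|\nabla f\|^2 = \Def(f) + \frac{(\Delta f)^2}{n} + \langle\nabla f,\nabla\Delta f\rangle + (n-1)k\|\nabla f\|^2.
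\]
Adding $\frac k2\Delta (f^2) = kf\Delta f + k\|\nabla f\|^2$ and using \eqref{eq:system}, we get
\begin{equation}\label{eq:bochner}
\begin{split}
\Delta(fP) &= \Def(f) + \frac{\Delta f}{n}(\Delta f+nkf) + \langle\nabla f,\nabla(\Delta f+nkf)\rangle \\
&= \Def(f) + P\Delta f + n\langle\nabla f,\nabla P\rangle.
\end{split}
\end{equation}
The claim follows, since $\Delta(fP) = f\Delta P + P\Delta f + 2\langle\nabla f,\nabla P\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:limits}, setting $f(p) := 0$ and $P(p) := 1$ makes $f$ and $P$ continuous on $M$.

Suppose that $P \geq 1$ at some point other than $p$.
Then $P$ attains its maximum in the connected manifold $M\setminus\{p\}$.
By Proposition \ref{prop:key} and the strong maximum principle, $P$ is constant, so $P \equiv 1$.
By \eqref{eq:system}, the function $h := 1-kf$ then satisfies $\Delta h = -nkh$ on $M\setminus\{p\}$.
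Both $h$ and $\nabla h = -ks\nabla s$ are bounded by \eqref{eq:limits}, so integration by parts against a test function on $M\setminus B(p,\varepsilon)$ produces boundary terms of size $O(\varepsilon^{n-1})$.
Thus $\Delta h=-nkh$ holds in the sense of distributions on $M$, and $h$ is smooth.
As $h(p)=1$, Obata's theorem shows that $(M,g)$ is isometric to $\Sph^n_k$.

Therefore $P<1$ on $M\setminus\{p\}$ unless $(M,g)$ is isometric to $\Sph^n_k$, in which case $P \equiv 1$ by Lemma \ref{lem:model}.
In both cases, \eqref{eq:defs} gives $s/2 \leq 1/\sqrt{k}$.
Hence $b = 2\arcsn_k(s/2)$ is well-defined, $\sn_k(b/2) = s/2$, and the left-hand side of \eqref{eq:main} is $P$.
\end{proof}

\begin{remark}
The comparison $b \leq d$, with which \cite{Manea} begins, now follows from the theorem.
On $\Sph^n_k$, we have $b=d$.
Otherwise $b$ is smooth away from $p$, and $P<1$ says that $\|\nabla b\|<1$; it remains to integrate along minimizing geodesics from $p$.
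\end{remark}

\section{The monotonicity formula}\label{sec:mono}

We integrate by parts only over the sets $\{b \geq r\}$.
These do not contain $p$, so no estimates on higher derivatives of $G$ at the singularity are needed.

\begin{proof}[Proof of Theorem \ref{th:mono}]
The function $b$ is smooth on $\{0<b<\max b\}$.
By compactness and Sard's theorem, its regular values form an open subset of full measure in $(0,\max b)$.
Let $r$ be one of them, and put $\sigma := 2\sn_k(r/2)$ and $\sigma' := \cs_k(r/2)$.
On the boundary of $\{b\geq r\}$, with outward unit normal $\nu = -\nabla b/\|\nabla b\|$, we have
\[
G = \sigma^{2-n}, \qquad \nabla G = (n-2)\sigma^{1-n}\sigma'\|\nabla b\|\,\nu.
\]
The first term of \eqref{eq:A} is therefore the outward flux of $P\nabla G/(n-2)$.
The divergence theorem and $LG=0$ give
\[
A(r) = \frac{nk}{4}\int_M PG + \frac{1}{n-2}\int_{b\geq r}\langle\nabla P,\nabla G\rangle,
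\]
where the first integral is finite by Lemma \ref{lem:pole}.
Differentiating with the coarea formula and applying the divergence theorem again, we obtain
\[
A'(r) = -\sigma^{1-n}\sigma'\int_{b=r}\langle\nabla P,\nu\rangle = -\sigma^{n-3}\sigma'\int_{b\geq r}\Div(G^2\nabla P).
\]
Finally, $G^2 = (2f)^{2-n}$ and $f = 2\sn_k^2(b/2)$, so Proposition \ref{prop:key} yields
\[
\Div(G^2\nabla P) = \frac{G^2}{f}\,\Def(f) = 8\,(2\sn_k(b/2))^{2-2n}\,\Def\left(\sn_k^2(b/2)\right). \qedhere
\]
\end{proof}

\appendix

\section{Behaviour of Green's function at its singularity}\label{app:pole}

The argument below is a standard use of barriers and rescaling, and it does not involve the curvature assumption.

\begin{proof}[Proof of Lemma \ref{lem:pole}]
First, a distribution $T$ on $M$ with $LT \geq 0$ is non-negative.
Indeed, given a smooth $\varphi \geq 0$, the smooth solution of $L\psi=\varphi$ is non-negative, as one sees at its minimum, and so $T(\varphi) = (LT)(\psi) \geq 0$.
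In particular, $G \geq 0$.
By elliptic regularity, $G$ is smooth away from $p$.

Let $\rho$ be a smooth positive function on $M\setminus\{p\}$ which equals $d$ near $p$.
Since $\Delta d = (n-1)/d + O(d)$ near $p$,
\[
L\rho^{2-n} = O(\rho^{2-n}), \qquad L\rho^{\frac52-n} = \frac{2n-5}{4}\,\rho^{\frac12-n} + O(\rho^{\frac52-n}).
\]
Thus $L\rho^{5/2-n} - |L\rho^{2-n}|$ tends to $+\infty$ at $p$, so it is bounded below.
As $L1>0$, there is a constant $C$ for which $B := \rho^{5/2-n}+C$ satisfies $LB \geq |L\rho^{2-n}|$ on $M\setminus\{p\}$.

All these functions are integrable.
Green's formula on $M\setminus B(p,\varepsilon)$, with $\varepsilon \downarrow 0$, shows that as distributions on $M$, $L\rho^{2-n}$ acquires the extra term $(n-2)\omega_{n-1}\delta_p = LG$, while $LB$ acquires none.
Hence $L\left(B \pm (G-\rho^{2-n})\right) \geq 0$ on $M$, and the first paragraph gives
\[
|G-\rho^{2-n}| \leq \rho^{\frac52-n}+C.
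\]
This proves that $d^{n-2}G \to 1$ at $p$.
The strong maximum principle, applied to $-G$, then shows that $G>0$ on $M\setminus\{p\}$.

For the gradient, consider $G_\varepsilon(x) := \varepsilon^{n-2}G(\exp_p(\varepsilon x))$ on the annulus $\{1/2<|x|<2\} \subset T_pM$.
As $\varepsilon \downarrow 0$, these functions converge uniformly to $|x|^{2-n}$, and they solve homogeneous linear elliptic equations whose coefficients converge smoothly to those of the Euclidean Laplacian.
By the interior Schauder estimates \cite[Corollary 6.3]{GT}, they are bounded in $C^2$ near $\{|x|=1\}$, so they converge in $C^1$ there.
This gives $d^{n-1}\|\nabla G\| \to n-2$.
\end{proof}

\end{document}
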